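\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title[Von Neumann couplings and approximation properties]{Von Neumann Couplings and Approximation Properties of Von Neumann Algebras and Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cb}{\mathrm{cb}}
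\newcommand{\Lcb}{\Lambda_{\mathrm{cb}}}
\newcommand{\Lw}{\Lambda_{\mathrm{wcb}}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\dom}{\preccurlyeq}

\begin{document}

\begin{abstract}
Ishan proved that weak amenability, the weak Haagerup property, the approximation property and the Haagerup property of countable groups are invariant under von Neumann equivalence. We prove that all four, together with their constants, are invariants of von Neumann equivalence of arbitrary finite von Neumann algebras with separable predual. More generally, they pass through one-sided couplings between von Neumann algebras of any type, and between second countable locally compact groups. The coupling need not have a trace, and finite covolume is replaced by the existence of a conditional expectation or an invariant state, which need not be normal.
\end{abstract}

\maketitle

\section{Introduction}

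Gromov \cite{Gr93} calls two countable groups \textit{measure equivalent} when they have commuting measure-preserving actions on one measure space, each with a fundamental domain of finite measure. Ishan, Peterson and Ruth \cite{IPR} replaced the measure space by a von Neumann algebra with a semi-finite trace, and the fundamental domains by projections of finite trace. The resulting relation, \textit{von Neumann equivalence}, also holds between groups with isomorphic von Neumann algebras.

The same paper defines the relation for finite von Neumann algebras. Two such algebras $M$ and $N$ are \textit{von Neumann equivalent} if a semi-finite von Neumann algebra $\cM$ contains commuting copies of $M$ and $N^\op$, with intermediate standard representations $M\subset\cB(L^2M)\subset\cM$ and $N^\op\subset\cB(L^2N)\subset\cM$ whose finite-rank projections are finite in $\cM$. Two groups are von Neumann equivalent exactly when their von Neumann algebras are \cite[Theorem 1.5]{IPR}. Berendschot and Vaes \cite{BV22} gave a bimodule variant and a one-sided version, called a \textit{measure equivalence embedding}. Drimbe and Vaes \cite{DV25} call the two-sided variant \textit{W$^*$-correlation}, and show that for II$_1$ factors it agrees with von Neumann equivalence.

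For countable groups, amenability, property (T) and the Haagerup property are invariants by \cite{IPR}. Ishan \cite{Is21} added weak amenability, the weak Haagerup property and the approximation property (AP), and Battseren \cite{Ba22a, Ba22b} added exactness and the $M_d$ type approximation properties. For II$_1$ factors, the Haagerup property and property (T) are invariants by \cite{BV22}. To our knowledge, the other three properties in Ishan's theorem have been treated only for countable groups, where one can work with Herz-Schur multipliers.

In this article we prove Ishan's theorem without groups, without traces, and without finite covolume. The algebras $M$ and $N$ always have separable preduals. Auxiliary algebras are arbitrary, and \emph{conditional expectations are not assumed to be normal}.

\begin{defn}\label{def:dom}
We say that $M$ is \textit{dominated} by $N$, and write $M\dom N$, if there are a von Neumann algebra $P$, a projection $e\in N\ovt P$ and a normal unital embedding $M\subset e(N\ovt P)e$ such that
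\begin{itemize}
\item[(C)] the $M$-$P$-bimodule $e(L^2N\otimes L^2P)$ is coarse, that is, it embeds into a multiple of $L^2M\otimes L^2P$;
\item[(E)] there is a conditional expectation from $e(N\ovt P)e$ onto $M$.
\end{itemize}
\end{defn}

Von Neumann equivalences and measure equivalence embeddings give dominations with $P$ finite, and then (E) is automatic. We write $\Lcb$ for the Cowling-Haagerup constant and $\Lw$ for the weak Haagerup constant. The von Neumann algebra form of (AP) is the weak$^*$ operator approximation property (W$^*$OAP). All definitions are given in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be von Neumann algebras with separable preduals and suppose that $M\dom N$. Then
\[
\Lcb(M)\le\Lcb(N),\qquad \Lw(M)\le\Lw(N),
\]
and the W$^*$OAP and the Haagerup property pass from $N$ to $M$. In particular, these two constants and two properties are invariants of von Neumann equivalence of finite von Neumann algebras, and of W$^*$-correlation of II$_1$ factors.
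\end{thm}

The main theorem of \cite{Is21} is the case of two von Neumann equivalent group von Neumann algebras. When $P$ is a type I factor, (C) is automatic. That case goes back to Anantharaman-Delaroche \cite{AD95} for $\Lcb$ and to Okayasu and Tomatsu \cite{OT15} for the Haagerup property; see also \cite{ZF17} for amenable inclusions and the weak Haagerup property.

The von Neumann algebra of a non-discrete group does not determine the approximation properties of the group, so such groups need a separate statement. A \textit{fundamental domain} for a continuous action of a locally compact group $H$ on a von Neumann algebra $\cM$ is a normal unital $*$-homomorphism $L^\infty(H)\to\cM$ that is equivariant for left translation. For discrete $H$ this is the notion used in \cite{IPR}.

\begin{thm}\label{thm:groups}
Let $G$ and $H$ be second countable locally compact groups with commuting continuous actions on a von Neumann algebra $\cM$, each admitting a fundamental domain. Suppose that the fixed point algebra $\cM^H$ has a $G$-invariant state, not necessarily normal. Then
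\[
\Lcb(G)\le\Lcb(H),\qquad \Lw(G)\le\Lw(H),
\]
and (AP) and the Haagerup property pass from $H$ to $G$.
\end{thm}

The groups need not be unimodular, and $\cM$ may be of any type. Theorem \ref{thm:groups} also contains Ishan's theorem (Remark \ref{rem:ishan}). Its commutative predecessor is Jolissaint's theorem \cite{Jo15} on proper cocycles over actions with an invariant mean, and we take from there the idea of replacing the finite measure by a mean.

To prove Theorem \ref{thm:main} we induce completely bounded maps instead of multipliers. Condition (E) provides F\o lner projections, by the method of Connes \cite{Co76}. The induced maps are in general neither of finite rank nor compact. Condition (C), through an Egorov type argument, makes them approximable by finite-rank maps after cutting down by a large projection. In Section \ref{sec:further} we show that if (C) is relaxed to weak containment, then among the four properties exactly the W$^*$OAP still passes, for finite algebras. We also treat noncommutative $L^p$-spaces there, under a QWEP assumption that we have not been able to remove.

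\begin{cor}\label{cor}
\begin{enumerate}[$($a$)$]
\item Every II$_1$ factor $M$ with a measure equivalence embedding into a free group factor satisfies $\Lcb(M)=1$.
\item For $n\ge2$, let $M_n=L^\infty(X_n)\rtimes\Gamma_n$ arise from a profinite probability measure-preserving action of a lattice $\Gamma_n<\mathrm{Sp}(n,1)$. If $M_n\dom M_m$, then $n\le m$. In particular, no two of these algebras are von Neumann equivalent.
\end{enumerate}
\end{cor}

\section{Preliminaries and Notations}\label{sec:prelim}

We use \cite{Ta03, BO08} as general references. A \textit{tracial} von Neumann algebra comes with a fixed faithful normal tracial state $\tau$. We abbreviate ``completely positive'' to c.p., and ``unital completely positive'' to u.c.p.

\subsection{Approximation properties of von Neumann algebras}

A normal completely bounded map $T$ on $N$ induces a normal map $T\otimes\id$ on $N\ovt P$ with the same completely bounded norm. We say that $T_i\to T$ \textit{stably} if $T_i\otimes\id\to T\otimes\id$ point-ultraweakly on $N\ovt\cB(\ell^2)$. The same then holds on $N\ovt P$ for every $P$ \cite{HK94}. For nets bounded in $\|\cdot\|_\cb$, stable convergence is point-ultraweak convergence on $N$.

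\begin{defn}
\begin{enumerate}
\item (\cite{CH89}) $\Lcb(M)$ is the infimum of all $C$ such that $\id_M$ is a point-ultraweak limit of normal finite-rank maps $T$ with $\|T\|_\cb\le C$.
\item (\cite{HK94}) $M$ has the \textit{W$^*$OAP} if $\id_M$ is a stable limit of normal completely bounded finite-rank maps.
\item (\cite{Kn16}) For tracial $M$, $\Lw(M)$ is the infimum of all $C$ such that $\id_M$ is a point-ultraweak limit of normal maps $T$ with $\|T\|_\cb\le C$ that extend to compact self-adjoint operators on $L^2M$.
\item (\cite{Ch83}) A tracial $M$ has the \textit{Haagerup property} if $\id_M$ is a point-ultraweak limit of normal c.p.\ maps $T$ with $T(1)\le1$ and $\tau\circ T\le\tau$ that extend to compact operators on $L^2M$.
\end{enumerate}
\end{defn}

For a countable group $\Gamma$, these four notions for $L\Gamma$ agree with the corresponding notions for $\Gamma$. The Haagerup property has been extended to all von Neumann algebras. We need only that the extension agrees with (4) for finite algebras, that it passes to corners and to tensor products with $\cB(\ell^2)$, and that an algebra has it if and only if its continuous core does \cite[Theorems 2.3 and 2.5, Corollary 2.7]{COST}.

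\subsection{Domination}\label{sec:dom}

Condition (C) is equivalent to the following.
\begin{itemize}
\item[(C$'$)] The embedding of $M$ extends to a normal u.c.p.\ map $\Xi:\cB(L^2M)\to e(\cB(L^2N)\ovt P)e$.
\end{itemize}
Indeed, if $v$ is a bimodular isometry into a multiple of $L^2M\otimes L^2P$, put $\Xi(X)=v^*(X\otimes1)v$. Conversely, the minimal Stinespring dilation of $\Xi$ acts on a space $L^2M\otimes\cK$. The right action of $P$ commutes with the range of $\Xi$, so it lifts to a normal action on $\cK$, which gives (C).

Suppose that $M$ and $N$ are von Neumann equivalent via $\cM$. Then $\cM=\cB(L^2N)\ovt P$ with $P$ finite, and $M\subset(N^\op)'\cap\cM=N\ovt P$. The inclusion $\cB(L^2M)\subset\cM$ gives (C$'$). The finite algebra $N\ovt P$ has a normal tracial state that is faithful on $M$, and this gives (E). So $M\dom N$, and $N\dom M$ by symmetry. Likewise, a measure equivalence embedding \cite[Definition 5.1]{BV22} is an embedding $M\subset e(N\ovt P)e$ satisfying (C) with $P$ finite, and so it is a domination.

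We shall use two standard facts.
\begin{itemize}
\item[(F1)] A conditional expectation $A\to B$ induces one from $A\ovt P$ onto $B\ovt P$. For $P=\cB(\cK)$, apply it to matrix entries. The resulting map is $\cB(\cK)$-bimodular, so it preserves commutation with $1\otimes P'$ for any $P\subset\cB(\cK)$.
\item[(F2)] For an action of $\R$ on $A$ there are conditional expectations $A\ovt\cB(L^2\R)\to A\rtimes\R\to A$. Each range is the fixed point algebra of an action of $\R$ \cite[Chapter X]{Ta03}, so one averages with an invariant mean.
\end{itemize}

\begin{lem}\label{lem:preorder}
The relation $\dom$ is transitive. If $M$ is the range of a conditional expectation on a corner of $N\ovt\cB(\cK)$, then $M\dom N$.
\end{lem}
\begin{proof}
Let $M\dom N$ via $(P,e,\Xi)$ and $N\dom R$ via $(Q,e',\Xi')$. Then
\[
M\subset e(N\ovt P)e\subset e(R\ovt Q\ovt P)e.
\]
Condition (E) follows from (F1), and $(\Xi'\otimes\id)\circ\Xi$ gives (C$'$). For the second statement take $P=\cB(\cK)$. Then (C$'$) holds because every normal representation of $M$ embeds into a multiple of $L^2M$.
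\end{proof}

Let $c(M)$ be the continuous core of $M$. Choose a finite projection $r\in c(M)$ with central support $1$, and put $M_0=rc(M)r$. This algebra is tracial, and $M_0\ovt\cB(\ell^2)\cong c(M)\ovt\cB(\ell^2)$.

\begin{lem}\label{lem:reduction}
We have $M\dom M_0\dom M$ and $\Lcb(M)=\Lcb(M_0)$. Moreover, $M$ has the W$^*$OAP, respectively the Haagerup property, if and only if $M_0$ does.
\end{lem}
\begin{proof}
The first claim follows from (F2) and Lemma \ref{lem:preorder}. The claim on the Haagerup property follows from the results of \cite{COST} quoted above.

The constant $\Lcb$ and the W$^*$OAP are unchanged by tensoring with $\cB(\ell^2)$, so it remains to compare $M$ with $c(M)$. For an action of $\R$ on $A$, compose the inclusion $A\subset A\rtimes\R\subset A\ovt\cB(L^2\R)$ with the slice map of a unit vector in $L^2\R$ supported near $0$. As the support shrinks, the compositions converge to $\id_A$ point-ultraweakly. Hence $\Lcb(A)\le\Lcb(A\rtimes\R)$, and the W$^*$OAP passes from $A\rtimes\R$ to $A$. Apply this to the modular action on $M$ and to the dual action on $c(M)$, whose crossed product is $M\ovt\cB(L^2\R)$.
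\end{proof}

For an infinite algebra $M$ we \emph{define} $\Lw(M)=\Lw(M_0)$. The tracial case of Theorem \ref{thm:main} and Lemma \ref{lem:preorder} show that this does not depend on any choice, and that the same equality holds when $M$ is finite.

\subsection{Multipliers on locally compact groups}

Groups are second countable and carry a left Haar measure. The \textit{Fourier algebra} $A(H)$ consists of the coefficients of the left regular representation $\lambda$, or equivalently of its multiples. It is uniformly dense in $C_0(H)$. A \textit{Herz-Schur multiplier} is a function $\varphi$ on $H$ such that
\begin{equation}\label{eq:HS}
\varphi(t^{-1}s)=\langle\xi(s),\eta(t)\rangle,\qquad s,t\in H,
\end{equation}
for bounded continuous maps $\xi,\eta$ into a Hilbert space, which we may take to be $\ell^2$. These functions form a Banach space $B_2(H)$ with norm $\inf\|\xi\|_\infty\|\eta\|_\infty$. It is the dual of a completion $Q(H)$ of $L^1(H)$, and $\|\cdot\|_\infty\le\|\cdot\|_{B_2}\le\|\cdot\|_A$.

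The constant $\Lcb(H)$, respectively $\Lw(H)$, is the infimum of all $C$ such that $1$ is a limit, uniformly on compact sets, of functions of $B_2$-norm at most $C$ in $A(H)$, respectively in $C_0(H)$ \cite{CH89, Kn16}. The group has the \textit{Haagerup property} if $1$ is such a limit of positive definite functions in $C_0(H)$. It has (AP) if $1$ lies in the $\sigma(B_2(H),Q(H))$-closure of $A(H)$ \cite{HK94}.

We use Mackey's imprimitivity theorem \cite{Ma49} in the following form. If a unitary representation $U$ of $H$ and a normal unital representation $\theta$ of $L^\infty(H)$ are covariant for left translation, then the underlying space is $L^2(H)\otimes\cH_0$, with $U_h=\lambda_h\otimes1$ and $\theta(a)=a\otimes1$.

\section{Inducing Completely Bounded Maps}\label{sec:cb}

Until the proof of Theorem \ref{thm:main}, the algebras $M$ and $N$ are tracial and $M\dom N$.

\begin{lem}\label{lem:folner}
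The algebra $P$ can be chosen with a faithful normal semi-finite trace $\Tr_P$ such that, for $\Tr=\tau\otimes\Tr_P$, there is a net of projections $q_i\in e(N\ovt P)e$ satisfying
\begin{enumerate}[$($a$)$]
\item $\Tr(q_ix)\le\tau(x)$ for $x\in M_+$, and $\Tr(q_i)\to1$;
\item $\|q_ix-xq_i\|_2\to0$ for $x\in M$.
\end{enumerate}
\end{lem}
\begin{proof}
By (F1), conditions (C$'$) and (E) persist when $P$ is replaced by a larger algebra with a conditional expectation onto $P$. By (F2) we may therefore replace $P$ by its core, and assume that it is semi-finite.

Let $\cN=e(N\ovt P)e$ and let $E:\cN\to M$ be a conditional expectation. The state $\tau\circ E$ is $M$-central and extends $\tau$. Approximate it weak$^*$ by normal states and take convex combinations (Day's argument). We obtain $h_i\in L^1(\cN)_+$ of trace one such that
\[
\|uh_iu^*-h_i\|_1\to0\quad\text{for all unitaries }u\in M,\qquad\|d_i-1\|_1\to0,
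\]
where $d_i\in L^1(M)_+$ is the density of $\Tr(h_i\,\cdot\,)|_M$. Put $g_i=\max(d_i,1)^{-1/2}\in M$. Then
\[
\|g_ih_ig_i-h_i\|_1\le2\|(1-g_i)h_i^{1/2}\|_2=2\,\tau(d_i(1-g_i)^2)^{1/2}\le2\|d_i-1\|_1^{1/2},
\]
and $\Tr(g_ih_ig_i\,\cdot\,)|_M$ has density $\min(d_i,1)$. Replacing $h_i$ by $g_ih_ig_i$, we may assume that $\Tr(h_i\,\cdot\,)\le\tau$ on $M_+$ and $\Tr(h_i)\to1$, while $h_i$ remains asymptotically central.

Now replace $P$ by $P\ovt L^\infty(0,\infty)$, and let $q_i$ be the field of projections $t\mapsto\mathbf 1_{(t,\infty)}(h_i)$. Then $\Tr(q_ix)=\Tr(h_ix)$ for $x\in M$, which gives (a). For $h,k\in L^1(\cN)_+$, Connes' inequality \cite[Lemma 1.2.6]{Co76} states that
\[
\int_0^\infty\|\mathbf 1_{(t,\infty)}(h)-\mathbf 1_{(t,\infty)}(k)\|_2^2\,dt\le\|h^{1/2}-k^{1/2}\|_2\,\|h^{1/2}+k^{1/2}\|_2 .
\]
Together with the Powers-St\o rmer inequality, it gives $\|uq_iu^*-q_i\|_2^2\le2\|uh_iu^*-h_i\|_1^{1/2}$, and (b) follows.
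\end{proof}

Fix a projection $q$ from this net. By (a), $L:L^2M\to L^2(N\ovt P)$, $x\mapsto qx$, is a right $M$-modular contraction. Define normal c.p.\ contractions
\[
\alpha:M\to N\ovt P,\quad\alpha(x)=qxq,\qquad\qquad\beta:N\ovt P\to M,\quad\beta(y)=L^*yL.
\]
They satisfy $\tau(\beta(y)x)=\Tr(y\alpha(x))$, and neither increases the trace. For a normal completely bounded map $T$ on $N$ and a projection $z\in M$, put
\[
\hat T=\beta\circ(T\otimes\id)\circ\alpha,\qquad\hat T_z(x)=z\hat T(zxz)z.
\]

\begin{lem}\label{lem:induce}
\begin{enumerate}[$($a$)$]
\item We have $\|\hat T_z\|_\cb\le\|T\|_\cb$, and $T\mapsto\hat T$ is stably continuous. As $q$ runs through the net, $\widehat{\id}\to\id_M$ stably.
\item If $T$ is bounded on $L^2N$, then $\|\hat T_z\|_{\cB(L^2M)}\le\|T\|_{\cB(L^2N)}$, and $\hat T_z$ is self-adjoint on $L^2M$ when $T$ is self-adjoint on $L^2N$. If $T$ is c.p.\ with $T(1)\le1$ and $\tau\circ T\le\tau$, then so is $\hat T_z$.
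\item If $T$ has finite rank, then $\hat T$ is a linear combination of restrictions to $M$ of normal c.p.\ maps $\cB(L^2M)\to M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first two claims hold because $\alpha$ and $\beta$ are normal complete contractions. For $x,y\in M$ we have $\tau(\beta(\alpha(x))y)=\Tr(qxqy)$. This differs from $\Tr(qxy)$ by at most $\|y\|\,\|qx-xq\|_2$. The positive functional $\tau-\Tr(q\,\cdot\,)$ on $M$ has norm $1-\Tr(q)$, so $\Tr(qxy)\to\tau(xy)$. This proves the third claim.

(b) The map $\alpha$ extends to a contraction $V:L^2M\to L^2N\otimes L^2P$. Let $T_2$ be the extension of $T$ to $L^2N$. Slicing with the functionals $\Tr_P(a\,\cdot\,)$, $a\in P\cap L^1(P)$, shows that $(T\otimes\id)(\alpha(x))=(T_2\otimes1)Vx$. Hence $\hat T$ acts on $L^2M$ as $V^*(T_2\otimes1)V$, and $\hat T_z$ is the compression of this operator to $zL^2(M)z$. The last claim holds because $\alpha$, $\beta$ and $x\mapsto zxz$ are c.p.\ contractions that do not increase the trace.

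(c) By linearity assume that $T=\omega(\,\cdot\,)b$, where $b\in N_+$ and $\omega$ is the restriction of a positive normal functional on $\cB(L^2N)$, again denoted by $\omega$. With $\Xi$ as in (C$'$), the map
\[
\Theta(X)=\beta\bigl(b\otimes(\omega\otimes\id)(q\,\Xi(X)\,q)\bigr),\qquad X\in\cB(L^2M),
\]
is normal and c.p., and it extends $\hat T$.
\end{proof}

The next lemma takes the place of the Fourier algebra. The completely bounded norm of a map $S$ on $L^p(M)$ is the supremum over $n$ of the norms of $\id\otimes S$ on $L^p(\mathbb M_n\otimes M)$. For $p=\infty$ it is the usual one.

\begin{lem}\label{lem:egorov}
Let $\Theta_1,\Theta_2,\ldots:\cB(L^2M)\to M$ be normal c.p.\ maps and let $\varepsilon>0$. There is a projection $z\in M$ with $\tau(1-z)<\varepsilon$ such that each map
\[
S_j:M\to M,\qquad S_j(x)=z\Theta_j(zxz)z,
\]
is a limit of normal finite-rank maps in the completely bounded norm on $L^p(M)$, for every $1<p\le\infty$.
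\end{lem}
\begin{proof}
For a finite-rank projection $f\in\cB(L^2M)$, write $f^\perp=1-f$, and let $d_{j,f}\in L^1(M)_+$ be the density of the functional $x\mapsto\tau(\Theta_j(f^\perp xf^\perp))$ on $M$. The positive operator $\Theta_j(f^\perp)+d_{j,f}$ has trace $2\tau(\Theta_j(f^\perp))$, which tends to $0$ as $f\uparrow1$. For $j,m\ge1$ choose $f_{j,m}$ such that the corresponding operator $a_{j,m}$ satisfies
\[
m\,\tau(a_{j,m})<2^{-j-m-1}\varepsilon .
\]
Choose also $C_j>0$ with $\tau(\mathbf 1_{(C_j,\infty)}(d_{j,0}))<2^{-j-1}\varepsilon$. Let $z$ be the infimum of all the projections $\mathbf 1_{[0,1/m]}(a_{j,m})$ and $\mathbf 1_{[0,C_j]}(d_{j,0})$. By Chebyshev's inequality, $\tau(1-z)<\varepsilon$. For $f=f_{j,m}$ we have
\begin{equation}\label{eq:cut}
z\Theta_j(f^\perp)z\le1/m,\qquad zd_{j,f}z\le1/m,\qquad zd_{j,0}z\le C_j.
\end{equation}

The map $S_{j,m}(x)=z\Theta_j(fzxzf)z$ is normal, c.p.\ and of finite rank. Write $X-fXf=f^\perp X+fXf^\perp$. The Stinespring dilation of $\Theta_j$ and the first bound in \eqref{eq:cut} give
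\[
\|S_j-S_{j,m}\|_\cb\le2\|\Theta_j(1)\|^{1/2}m^{-1/2}.
\]
This settles $p=\infty$.

For $X\ge0$ we have $fXf\le2X+2f^\perp Xf^\perp$. So the other two bounds in \eqref{eq:cut} give $\tau\circ S_j\le C_j\tau$ and $\tau\circ S_{j,m}\le(2C_j+2)\tau$. A c.p.\ map $S$ with $\tau\circ S\le C\tau$ has completely bounded norm at most $C$ on $L^1(M)$, since its adjoint is c.p.\ of norm at most $C$. Thus the maps $S_j-S_{j,m}$ are completely bounded on $L^1(M)$, uniformly in $m$. By interpolation they tend to $0$ in the completely bounded norm on $L^p(M)$ for $1<p<\infty$.
\end{proof}

\begin{prop}\label{prop:cut}
Let $T$ be a normal completely bounded map on $N$ and let $\varepsilon>0$.
\begin{enumerate}[$($a$)$]
\item If $T$ has finite rank, there is a projection $z\in M$ with $\tau(1-z)<\varepsilon$ such that $\hat T_z$ is a limit of normal finite-rank maps in the completely bounded norm on $L^p(M)$, for every $1<p\le\infty$.
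\item If $T$ is compact on $L^2N$, there is a projection $z\in M$ with $\tau(1-z)<\varepsilon$ such that $\hat T_z$ is compact on $L^2M$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Lemmas \ref{lem:induce}(c) and \ref{lem:egorov}. These lemmas even give one projection $z$ that serves a given countable family of finite-rank maps.

For (b), let $r_k$ be the orthogonal projections of $L^2N$ onto an increasing sequence of finite-dimensional subspaces of $N$ with dense union in $L^2N$. Then $T^k=r_kTr_k$ is a normal finite-rank map on $N$, and $T^k\to T$ in the norm of $\cB(L^2N)$. Choose $z$ as in (a) for all the $T^k$ at once. Taking $p=2$, we see that each $(\widehat{T^k})_z$ is compact on $L^2M$. By Lemma \ref{lem:induce}(b), these operators converge in norm to $\hat T_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:preorder} and \ref{lem:reduction}, it suffices to treat tracial $M$ and $N$.

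Let $\mathcal A$ be a set of normal completely bounded maps on $N$ whose stable closure contains $\id_N$, and let $\mathcal F$ be a stably closed set of such maps on $M$. Suppose that for every $q$ and every $T\in\mathcal A$ there are projections $z_n\in M$ with $\tau(z_n)\to1$ and $\hat T_{z_n}\in\mathcal F$. The sequence $\hat T_{z_n}$ is bounded in $\|\cdot\|_\cb$ and converges point-ultraweakly to $\hat T$, so $\hat T\in\mathcal F$. Lemma \ref{lem:induce}(a) then gives $\widehat{\id}\in\mathcal F$ for every $q$, and hence $\id_M\in\mathcal F$.

We apply this four times. In each case $\mathcal A$ is a class of maps on $N$, and $\mathcal F$ is the stable closure of the same class of maps on $M$.

Take first the normal finite-rank maps of completely bounded norm at most $C$, where $C>\Lcb(N)$. By Proposition \ref{prop:cut}(a), suitable maps $\hat T_{z_n}$ are $\|\cdot\|_\cb$-limits of normal finite-rank maps. Since $\|\hat T_{z_n}\|_\cb\le C$, the approximating maps can be rescaled to have norm at most $C$. So $\hat T_{z_n}\in\mathcal F$, and $\Lcb(M)\le C$. The class of all normal finite-rank maps gives the W$^*$OAP in the same way.

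Next take the normal maps of completely bounded norm at most $C>\Lw(N)$ that are compact and self-adjoint on $L^2$. By Lemma \ref{lem:induce}(a),(b) and Proposition \ref{prop:cut}(b), suitable maps $\hat T_{z_n}$ belong to the same class. So $\Lw(M)\le C$. The same results apply to the normal c.p.\ maps with $T(1)\le1$ and $\tau\circ T\le\tau$ that are compact on $L^2$, which gives the Haagerup property.

The last assertion of the theorem follows from Section \ref{sec:dom} and \cite[Proposition 4.8]{DV25}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Free group factors have $\Lcb=1$ \cite[Chapter 12]{BO08}, which gives (a). For (b), we have $\Lcb(L\Gamma_n)=2n-1$ by \cite{CH89}. The algebra $M_n$ contains $L\Gamma_n$, and it is generated by an increasing sequence of subalgebras $A_k\rtimes\Gamma_n$ with $A_k$ finite dimensional. Each of these embeds into a matrix algebra over $L\Gamma_n$. Using trace-preserving conditional expectations we get $\Lcb(M_n)=2n-1$, and Theorem \ref{thm:main} applies.
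\end{proof}

\section{Inducing Herz-Schur Multipliers}\label{sec:groups}

In this section $\sigma$ is an action of $G\times H$ on $\cM$ as in Theorem \ref{thm:groups}, and $\theta:L^\infty(H)\to\cM$ is a fundamental domain for $H$. Let $u$ be the standard implementation on $L^2(\cM^H)$ of the action of $G$ on $\cM^H$. The first lemma is the usual passage from an invariant mean to Reiter's condition.

\begin{lem}\label{lem:reiter}
There is a net of unit vectors $\zeta_i\in L^2(\cM^H)$ with $\|u_g\zeta_i-\zeta_i\|\to0$ uniformly on compact subsets of $G$.
\end{lem}
\begin{proof}
Let $m$ be a $G$-invariant state on $\cM^H$. For a probability density $f\in L^1(G)$, put $\sigma_f=\int f(g)\sigma_g\,dg$. Since $g\mapsto\sigma_g(\sigma_{f'}(x))$ is norm continuous, we have $m\circ\sigma_{f*f'}=m\circ\sigma_{f'}$. Letting $f'$ run through an approximate identity shows that $m'=m\circ\sigma_f$ does not depend on $f$. Hence $m'\circ\sigma_f=m'$.

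Day's argument now gives normal states $\omega_i$ with $\|\omega_i\circ\sigma_f-\omega_i\|\to0$ for every $f$, and therefore uniformly on norm compact sets of densities. For fixed $f$, the states $\omega_i\circ\sigma_f$ are then asymptotically $G$-invariant, uniformly on compact sets. By the Powers-St\o rmer inequality, we can take for $\zeta_i$ their representatives in the positive cone.
\end{proof}

Let $\cH$ be a multiple of $L^2\cM$, large enough that there is an isometry $\iota:L^2(\cM^H)\to\cH$ intertwining the left actions of $\cM^H$. Let $U$ be the corresponding multiple of the standard implementation of $\sigma$. By imprimitivity, $\cH=L^2(H)\otimes\cH_0$ with $\theta(a)=a\otimes1$ and $U_h=\lambda_h\otimes1$ for $h\in H$.

For $\varphi\in B_2(H)$, let $\xi_j,\eta_j$ be the coordinates of the maps in \eqref{eq:HS}, and put
\[
S_\varphi(y)=\sum_j\theta(\eta_j)^*\,y\,\theta(\xi_j),\qquad y\in\cB(\cH).
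\]
This is a normal map of norm at most $\|\xi\|_\infty\|\eta\|_\infty$. It is the tensor product of $\id_{\cB(\cH_0)}$ with the Schur multiplier whose kernel is $(t,s)\mapsto\varphi(t^{-1}s)$. A normal Schur multiplier is determined by its action on Hilbert-Schmidt operators, and hence by its kernel. So $S_\varphi$ depends only on $\varphi$, and it can be computed from any representation of the kernel as a sum or integral of this kind.

The kernel is left invariant, so $S_\varphi$ commutes with $\operatorname{Ad}U_h$ for $h\in H$. Therefore, for $g\in G$,
\[
k_\varphi(g):=S_\varphi(U_g)U_g^*=\sum_j\theta(\eta_j)^*\sigma_g(\theta(\xi_j))\in\cM^H .
\]
For $\zeta,\zeta'\in L^2(\cM^H)$ we define
\begin{equation}\label{eq:hat}
\hat\varphi_{\zeta,\zeta'}(g)=\langle k_\varphi(g)u_g\zeta,\zeta'\rangle=\langle S_\varphi(U_g)U_g^*\iota u_g\zeta,\iota\zeta'\rangle .
\end{equation}
Part (a) of the next lemma extends \cite[Lemma 3.1(a)]{Is21}.

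\begin{lem}\label{lem:hs}
\begin{enumerate}[$($a$)$]
\item We have $\hat\varphi_{\zeta,\zeta'}\in B_2(G)$, with norm at most $\|\varphi\|_{B_2}\|\zeta\|\|\zeta'\|$. If $\varphi$ is positive definite, then so is $\hat\varphi_{\zeta,\zeta}$.
\item If $\varphi\in A(H)$, then $\hat\varphi_{\zeta,\zeta'}\in A(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $g_1,g_2\in G$ we have
\begin{align*}
\hat\varphi_{\zeta,\zeta'}(g_2^{-1}g_1)&=\bigl\langle\sigma_{g_2}(k_\varphi(g_2^{-1}g_1))u_{g_1}\zeta,u_{g_2}\zeta'\bigr\rangle\\
&=\sum_j\bigl\langle\sigma_{g_1}(\theta(\xi_j))\iota u_{g_1}\zeta,\ \sigma_{g_2}(\theta(\eta_j))\iota u_{g_2}\zeta'\bigr\rangle .
\end{align*}
This is a representation \eqref{eq:HS} by continuous maps into $\cH\otimes\ell^2$, bounded by $\|\xi\|_\infty\|\zeta\|$ and $\|\eta\|_\infty\|\zeta'\|$. For positive definite $\varphi$, take $\eta=\xi$.

(b) Let $\mathfrak n$ be the set of $x\in\cM$ for which $\int_H\sigma_h(x^*x)\,dh$ is bounded. It is a $G$-invariant left ideal. For $x\in\mathfrak n$ and $\zeta\in L^2(\cM^H)$, let $[x,\zeta]\in L^2(H,\cH)$ be the function $h\mapsto\sigma_h(x)\iota\zeta$. Then
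\[
\langle[x,\zeta],[y,\zeta']\rangle=\Bigl\langle\Bigl(\int_H\sigma_h(y^*x)\,dh\Bigr)\zeta,\zeta'\Bigr\rangle,
\]
where the integral lies in $\cM^H$. Let $\cK$ be the closed span of the vectors $[x,\zeta]$. The actions of $G$ and $H$ commute, so
\[
W_g[x,\zeta]=[\sigma_g(x),u_g\zeta]
\]
defines a unitary representation of $G$ on $\cK$. It is weakly continuous, as one sees by pairing with compactly supported functions and using dominated convergence.

The normal representation $(\pi(y)v)(h)=\sigma_h(y)v(h)$ of $\cM$ on $L^2(H,\cH)$ satisfies $\pi(y)[x,\zeta]=[yx,\zeta]$. So it preserves $\cK$, and there $W_g\pi(y)W_g^*=\pi(\sigma_g(y))$. Compose $\pi$ with a fundamental domain for $G$. By imprimitivity, $W$ is a multiple of the regular representation of $G$.

Now let $\varphi(s)=\langle\lambda_s\check a,\check b\rangle$, where $a,b\in C_c(H)$ and $\check a(h)=a(h^{-1})$. We have $\theta(a)\in\mathfrak n$ and $\|[\theta(a),\zeta]\|=\|\check a\|_2\|\zeta\|$, and likewise for $b$. Since $\varphi(t^{-1}s)=\int_H\overline{b(h^{-1}t)}\,a(h^{-1}s)\,dh$, we get
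\[
k_\varphi(g)=\int_H\sigma_h\bigl(\theta(b)^*\sigma_g(\theta(a))\bigr)\,dh,\qquad
\hat\varphi_{\zeta,\zeta'}(g)=\langle W_g[\theta(a),\zeta],[\theta(b),\zeta']\rangle .
\]
So $\hat\varphi_{\zeta,\zeta'}$ lies in $A(G)$, with norm at most $\|\check a\|_2\|\check b\|_2\|\zeta\|\|\zeta'\|$. The general case follows from this bound, part (a), and the density of $C_c(H)$ in $L^2(H)$.
\end{proof}

In the absence of a trace, formula \eqref{eq:hat} gives no bound in terms of $\|\varphi\|_\infty$. We obtain a substitute by smoothing, a device used for multipliers in \cite{CH89, HK94}. Fix a probability density $f\in C_c(H)$, and put
\[
\varphi'(h)=\int_Hf(r)\varphi(hr)\,dr,\qquad\varphi^f(h)=\int_Hf(r)\varphi'(r^{-1}h)\,dr .
\]
Passing from $\varphi$ to $\varphi^f$ replaces $\xi$ in \eqref{eq:HS} by $s\mapsto\int f(r)\xi(sr)\,dr$, and $\eta$ likewise. So $\varphi\mapsto\varphi^f$ is a contraction on $B_2(H)$ that fixes $1$ and preserves positive definiteness. It also preserves $A(H)$.

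Let $K\subset H$ be compact, $K'=K\cdot\operatorname{supp}f$, and let $D\subset H$ be a Borel set. For $t\in K$ we have $\varphi^f(t^{-1}s)=\int_{K'}f(t^{-1}r)\varphi'(r^{-1}s)\,dr$. Hence
\[
\theta(\mathbf 1_K)S_{\varphi^f}(y)\theta(\mathbf 1_D)=\int_{K'}\theta\bigl(\mathbf 1_Kf(\,\cdot^{-1}r)\bigr)\,y\,\theta\bigl(\mathbf 1_D\varphi'(r^{-1}\,\cdot\,)\bigr)\,dr .
\]
With $C_K=|K'|\,\|f\|_\infty$, this gives
\begin{equation}\label{eq:kernel}
\|\theta(\mathbf 1_K)S_{\varphi^f}(y)\theta(\mathbf 1_D)\|\le C_K\|y\|\sup_{(K')^{-1}D}|\varphi'| .
\end{equation}

\begin{prop}\label{prop:Phi}
For a unit vector $\zeta\in L^2(\cM^H)$, put $\Phi_\zeta(\varphi)=(\widehat{\varphi^f})_{\zeta,\zeta}$. Then $\Phi_\zeta:B_2(H)\to B_2(G)$ is a linear contraction. It preserves positive definiteness, maps $A(H)$ into $A(G)$, and satisfies $\Phi_\zeta(1)(g)=\langle u_g\zeta,\zeta\rangle$. Moreover:
\begin{enumerate}[$($a$)$]
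\item $\Phi_\zeta$ maps $B_2(H)\cap C_0(H)$ into $C_0(G)$;
\item if a bounded net $\varphi_i$ in $B_2(H)$ tends to $0$ in $\sigma(L^\infty,L^1)$, then $\Phi_\zeta(\varphi_i)\to0$ uniformly on compact sets;
\item $\Phi_\zeta$ is $\sigma(B_2(H),Q(H))$-$\sigma(B_2(G),Q(G))$ continuous.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertions follow from Lemma \ref{lem:hs} and $k_1(g)=1$.

(a) Let $\varphi\in B_2(H)\cap C_0(H)$ and $\varepsilon>0$. Choose a compact set $K$ with $\|\theta(\mathbf 1_K)\iota\zeta-\iota\zeta\|<\varepsilon$, and put $\zeta'=\iota^*\theta(\mathbf 1_K)\iota\zeta$. Then $\|\zeta'-\zeta\|<\varepsilon$. Since $\iota$ intertwines the actions of $\cM^H$, every $\psi\in B_2(H)$ satisfies
\[
(\widehat{\psi^f})_{\zeta,\zeta'}(g)=\langle\theta(\mathbf 1_K)S_{\psi^f}(U_g)U_g^*\iota u_g\zeta,\iota\zeta\rangle .
\]
By \eqref{eq:kernel} with $D=H$, this function is bounded by $C_K\|\psi\|_\infty$. Approximate $\varphi$ uniformly by elements of $A(H)$. Lemma \ref{lem:hs}(b) then shows that $(\widehat{\varphi^f})_{\zeta,\zeta'}\in C_0(G)$. By Lemma \ref{lem:hs}(a), this function is uniformly within $\varepsilon\|\varphi\|_{B_2}$ of $\Phi_\zeta(\varphi)$. As $\varepsilon$ is arbitrary, $\Phi_\zeta(\varphi)\in C_0(G)$.

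(b) We have $\varphi_i'(h)=\int f(h^{-1}r)\varphi_i(r)\,dr$, and $h\mapsto f(h^{-1}\,\cdot\,)$ is continuous into $L^1(H)$. So $\varphi_i'\to0$ uniformly on compact sets. Let $F\subset G$ be compact and $\varepsilon>0$. The vectors $U_g^*\iota u_g\zeta$ for $g\in F$, together with $\iota\zeta$, form a norm compact set. Choose a compact set $K$ such that $\theta(\mathbf 1_K)$ moves each of them by less than $\varepsilon$. By \eqref{eq:hat} and \eqref{eq:kernel},
\[
\sup_F|\Phi_\zeta(\varphi_i)|\le2\varepsilon\|\varphi_i\|_{B_2}+C_K\sup_{(K')^{-1}K}|\varphi_i'|,
\]
and the claim follows.

(c) Since $L^1$ is dense in $Q$, the topologies $\sigma(B_2,Q)$ and $\sigma(L^\infty,L^1)$ agree on bounded subsets of $B_2$. So (b) shows that $\Phi_\zeta$ is weak$^*$ continuous on bounded sets. By the Krein-\v Smulian theorem it is weak$^*$ continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
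Suppose that $\|\varphi_i\|_{B_2}\le C$ and $\varphi_i\to1$ uniformly on compact subsets of $H$. By Proposition \ref{prop:Phi}, we have $\|\Phi_\zeta(\varphi_i)\|_{B_2}\le C$ and $\Phi_\zeta(\varphi_i)\to\Phi_\zeta(1)$ uniformly on compact sets. By Lemma \ref{lem:reiter}, $\Phi_\zeta(1)\to1$ uniformly on compact sets along a net of unit vectors $\zeta$. The map $\Phi_\zeta$ preserves membership in the Fourier algebra, vanishing at infinity, and positive definiteness. This proves the two inequalities and the statement on the Haagerup property.

If $H$ has (AP), then Proposition \ref{prop:Phi}(c) shows that each $\Phi_\zeta(1)$ lies in the $\sigma(B_2(G),Q(G))$-closure of $A(G)$. These functions lie in the unit ball of $B_2(G)$ and tend to $1$ uniformly on compact sets. So $1$ lies in the same closure, and $G$ has (AP).
\end{proof}

\begin{rem}\label{rem:ishan}
Let $\Gamma\times\Lambda$ act on $(\cM,\Tr)$ preserving the trace, and let $p$ be a fundamental domain of finite trace for the discrete group $\Lambda$. If $p'$ is another fundamental domain for $\Lambda$ and $y\in\cM^\Lambda$, then
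\[
\|yp'\|_2^2=\sum_{s\in\Lambda}\|\sigma_s(p)yp'\|_2^2=\sum_{s\in\Lambda}\|py\sigma_{s^{-1}}(p')\|_2^2=\|py\|_2^2 .
\]
Taking $p'=\sigma_\gamma(p)$ and $y\ge0$ shows that $\Tr(p\,\cdot\,)/\Tr(p)$ is a $\Gamma$-invariant state on $\cM^\Lambda$. Thus Theorem \ref{thm:groups} applies to every von Neumann coupling in the sense of \cite{IPR, Is21}.
\end{rem}

\section{Sharpness and Noncommutative $L^p$-Spaces}\label{sec:further}

Neither condition in Definition \ref{def:dom} can be omitted. With $N=\mathbb C$, every $M$ satisfies (E) for $P=M$, and every $M$ satisfies (C) for $P=\cB(L^2M)$. Both can be satisfied together exactly when $M$ is injective: in one direction take $P=\cB(L^2M)$, and in the other compose $\Xi$ with the conditional expectation. In particular, $\mathbb C$ and the hyperfinite II$_1$ factor dominate each other, so mutual domination is strictly coarser than von Neumann equivalence.

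The next result describes what remains when (C) is weakened.

\begin{prop}\label{prop:weak}
Let $M$ and $N$ be tracial. Suppose that $M\subset e(N\ovt P)e$ satisfies {\rm(E)}, and that the $M$-$P$-bimodule $e(L^2N\otimes L^2P)$ is weakly contained in $L^2M\otimes L^2P$. Then the W$^*$OAP passes from $N$ to $M$. Under these hypotheses it can happen that $N$ has the Haagerup property and $\Lcb(N)=\Lw(N)=1$, while $M$ fails the Haagerup property and $\Lcb(M)=\Lw(M)=\infty$.
\end{prop}
\begin{proof}
Enlarging $P$ to $\tilde P$ tensors the bimodule over $P$ with $L^2\tilde P$, which preserves the weak containment. So Lemmas \ref{lem:folner} and \ref{lem:induce}(a) remain valid. It suffices to show that $\hat T$ is a stable limit of normal finite-rank maps when $T=\omega(\,\cdot\,)b$, with $b\in N$ and $\omega$ the state of a unit vector $\eta\in L^2N$.

We have $\hat T(x)=\beta(b\otimes\rho(x))$, where $\rho(x)=v^*xv\in P$ and $v:L^2P\to e(L^2N\otimes L^2P)$ is the right $P$-modular contraction $\xi\mapsto q(\eta\otimes\xi)$. By weak containment, $x\otimes a'\mapsto\rho(x)a'$ is continuous on $M\odot P'$ for the minimal tensor norm. The same then holds for the u.c.p.\ map $\rho+\tau(\,\cdot\,)(1-\rho(1))$. By \cite[Theorem 3.8.5]{BO08}, a u.c.p.\ map with this continuity property is weakly nuclear. It is thus a point-ultraweak limit of c.p.\ contractions factoring through matrix algebras, and these can be taken normal. So $\rho$, and with it $\hat T$, is a point-ultraweak limit of a $\|\cdot\|_\cb$-bounded net of normal finite-rank maps.

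For the example, let $\Gamma=\mathbb Z^2\rtimes\mathrm{SL}_2(\mathbb Z)$, $M=P=L\Gamma$ and $N=L(\mathrm{SL}_2(\mathbb Z))$. Embed $M$ into $N\ovt P$ by $\lambda_\gamma\mapsto\lambda_{\bar\gamma}\otimes\lambda_\gamma$, where $\bar\gamma$ is the image of $\gamma$ in $\mathrm{SL}_2(\mathbb Z)$. The bimodule is the one associated with the representation $\ell^2(\Gamma/\mathbb Z^2)$. This representation is weakly contained in the regular one because $\mathbb Z^2$ is amenable. The virtually free group $\mathrm{SL}_2(\mathbb Z)$ has the Haagerup property and Cowling-Haagerup constant $1$. On the other hand, $\Gamma$ fails the weak Haagerup property \cite{HK15}, and so it is not weakly amenable and fails the Haagerup property.
\end{proof}

Finally, for $1<p<\infty$ let $\Lcb(L^p(M))$ be the infimum of all $C$ such that the identity of $L^p(M)$ is a pointwise limit of finite-rank maps of completely bounded norm at most $C$. By convexity, it does not matter whether the limit is taken weakly or in norm. Wang, Xia and Yao \cite{WXY25} proved that this constant agrees for measure equivalent countable groups when the associated crossed products are QWEP. Our construction extends this to dominations.

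\begin{prop}\label{prop:Lp}
Let $M$ and $N$ be tracial, and suppose that $M\dom N$ via a QWEP algebra $P$. Then $\Lcb(L^p(M))\le\Lcb(L^p(N))$ for $1<p<\infty$.
\end{prop}
\begin{proof}
The QWEP passes to tensor products with $\cB(\cK)$ and to ranges of conditional expectations \cite[Section 4]{Oz04}. So $P$ remains QWEP after the enlargements in Lemma \ref{lem:folner}. By Junge's theorem \cite{Ju04}, a completely bounded map $T$ on $L^p(N)$ then satisfies $\|T\otimes\id\|_\cb\le\|T\|_\cb$ on $L^p(N\ovt P)$. The maps $\alpha$ and $\beta$ are c.p.\ contractions that do not increase the trace, so they are complete contractions between the $L^p$-spaces.

Let $C>\Lcb(L^p(N))$. Choose finite-rank maps $T_i\to\id$ on $L^p(N)$ with completely bounded norms at most $C$. After a small perturbation, each $T_i$ is a finite sum of maps $\tau(a\,\cdot\,)b$ with $a,b\in N$. Let $\mathcal F$ be the point-weak closure of the set of finite-rank maps on $L^p(M)$ of completely bounded norm at most $C$. By Proposition \ref{prop:cut}(a), we have $(\hat T_i)_z\in\mathcal F$ for projections $z$ of trace arbitrarily close to $1$. Hence $\hat T_i\in\mathcal F$. The bounded net $T_i\otimes\id$ converges pointwise to the identity of $L^p(N\ovt P)$, so $\widehat{\id}\in\mathcal F$. By Lemma \ref{lem:induce}(a), $\id\in\mathcal F$.
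\end{proof}

We do not know whether the conclusion of Proposition \ref{prop:Lp} holds for arbitrary $P$.

\end{document}
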